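\documentclass[11pt]{amsart}

\swapnumbers

\usepackage{amssymb,amsfonts}
\usepackage[mathscr]{eucal}

\title{Cartesian closure and exponentiable maps for $\Theta$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\makeatletter
  \let\c@subsection\c@equation
\makeatother

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{exam}[subsection]{Example}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\cosk}{cosk}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ra}{\rightarrow}
\newcommand{\dfn}{\textbf}
\newcommand{\sPsh}{s\mathrm{PSh}}
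\newcommand{\Se}{\mathrm{Se}}
\newcommand{\Cpt}{\mathrm{Cpt}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\oS}{\overline{\mathscr{S}}}
\newcommand{\oST}{\overline{\mathscr{S}_\Theta}}
\newcommand{\at}[1]{\langle #1\rangle}

\begin{document}

\begin{abstract}
Rezk proved that if a model category $M$ of simplicial presheaves is
cartesian, then so is the model category of $\Theta$-spaces over $M$.
We determine exactly which $M$ satisfy this conclusion.  When the
initial object is strict, they are those whose localization functor
preserves binary products up to epimorphism.  We also prove a relative
form of Rezk's theorem, which characterizes the exponentiable maps of
$\Theta$-spaces.  It gives a Conduch\'e criterion for functors of
$(\infty,n)$-categories for all $n\leq\infty$, and a classification of
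the $(\infty,n)$-categories whose slices are cartesian closed.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we find the exact scope of Rezk's theorem on the
cartesian closure of $\Theta$-spaces, and we extend that theorem from
objects to maps.

Let $(C,\sS)$ be a \dfn{presentation}: a small category $C$, always
assumed non-empty, with a set $\sS$ of maps of simplicial presheaves
on $C$.  Let $M=\sPsh(C)^{\mathrm{inj}}_{\sS}$ be the localization of
the injective model structure at $\sS$.  Rezk \cite{Rez10} constructs
a second presentation $(\Theta C,\sS_\Theta)$, whose model category we
denote by $\Theta M$.  Its local objects, the \dfn{$\Theta$-spaces
over $M$}, model categories weakly enriched in $M$.  Applying the
construction $n$ times to spaces gives a model for
$(\infty,n)$-categories.  The main theorem of that paper
\cite[Thms.~1.4, 8.1]{Rez10} says that $\Theta M$ is a cartesian model
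category whenever $M$ is.  We do the following.
\begin{enumerate}
\item We give a necessary and sufficient condition on $M$ for $\Theta M$
  to be cartesian.  It is strictly weaker than Rezk's hypothesis.
\item For cartesian $M$, we give a necessary and sufficient condition
  for pullback along a map of $\Theta$-spaces to preserve weak
  equivalences.
\end{enumerate}

\subsection{The defect of a presentation}

Let $L$ denote $\sS$-localization.  For $d\geq0$, say that $M$ is
\dfn{$d$-cartesian} if the map of derived mapping spaces
\[
\Map(LA\times LB,W)\ra \Map(A\times B,W)
\]
has $(d-2)$-truncated fibers, for all presheaves $A,B$ and all
$\sS$-local $W$.  Thus $M$ is $0$-cartesian if and only if it is
cartesian.  It is $1$-cartesian if and only if each map
$L(A\times B)\ra LA\times LB$ is an epimorphism in the
$\infty$-category of local objects.  The \dfn{defect} of $M$ is the
least $d$ for which $M$ is $d$-cartesian, or $\infty$ if there is none.

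Say that $M$ has a \dfn{strict initial object} if every map from a
local object to $L\varnothing$ is an equivalence.  This holds if $M$ is
$1$-cartesian.  It also holds if $\varnothing$ is local, and hence for
every model category of the form $\Theta M$.

\begin{thm}\label{thm:defect}
Let $(C,\sS)$ be a presentation, and let $d\geq0$.
\begin{enumerate}
\item If $M$ is $(d+1)$-cartesian, then $\Theta M$ is $d$-cartesian.
\item The converse holds if $M$ has a strict initial object.
\end{enumerate}
In particular, if $M$ has a strict initial object, then $\Theta^nM$ is
cartesian if and only if $M$ is $n$-cartesian.
\end{thm}

So the $\Theta$ construction lowers a positive defect by exactly one.
Every value of the defect occurs \eqref{ex:all-defects}.  The category
of metric spaces is not cartesian closed, but it has defect $1$, so
$\Theta$-spaces over it form a cartesian model category
\eqref{ex:metric}.  If the local objects of $M$ are levelwise
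$k$-truncated, then $\Theta^{k+2}M$ is cartesian with no further
hypothesis.

The strictness assumption can be removed.  Let $U$ be the smallest
$\sS$-local subobject of the terminal presheaf, viewed as a sieve in
$C$.  Let $M^+$ be the localization of $M$ whose local objects are the
$\sS$-local presheaves taking contractible values on $U$.

\begin{thm}\label{thm:general}
For an arbitrary presentation, $\Theta M$ is cartesian if and only if
\begin{enumerate}
\item every $\sS$-local presheaf which admits the structure of an
  $A_\infty$-monoid takes contractible values on $U$, and
\item $M^+$ is $1$-cartesian.
\end{enumerate}
\end{thm}

If $\varnothing$ is local, then $U=\varnothing$, condition (1) is
vacuous, and $M^+=M$.

\subsection{Flat maps}\label{subsec:intro-flat}

Call a map $f\colon X\ra Y$ of local objects \dfn{flat} if homotopy
pullback along $f$ carries local equivalences over $Y$ to local
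equivalences.  When representable presheaves are local, as they are for
$(\infty,n)$-categories, this says precisely that $f$ is
\dfn{exponentiable}: pullback along $f$ has a right adjoint on slices
of the $\infty$-category of local objects \eqref{prop:flat-exp}.
Rezk's theorem shows that maps to the terminal object are flat.

Let $f\colon X\ra Y$ be a map of $\Theta$-spaces over $M$.  Write
$X(x,x')$ for a mapping object, and $X_y$ for the fiber over an object
$y$.  Given objects $x$ of $X_y$ and $x'$ of $X_{y'}$, and a map of
presheaves $A\ra Y(y,y')$, put
\[
X_A(x,x')=X(x,x')\times_{Y(y,y')}A.
\]
Now suppose given maps $A\ra Y(y_0,y_1)$ and $B\ra Y(y_1,y_2)$, and
objects $x_0$ of $X_{y_0}$ and $x_2$ of $X_{y_2}$.  Composition defines
a map
\[
\gamma(A,B)\colon X_A(x_0,-)\otimes_{X_{y_1}}X_B(-,x_2)\ra
X_{A\times B}(x_0,x_2),
\]
whose source is a two-sided bar construction
(\S\ref{subsec:gamma}).  We say that $f$ satisfies the
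\dfn{Conduch\'e condition} if these maps are $\sS$-equivalences
whenever $A$ and $B$ are representable.

\begin{thm}\label{thm:flat}
Suppose that $M$ is cartesian.  A map $f\colon X\ra Y$ of
$\Theta$-spaces over $M$ is flat if and only if it satisfies the
Conduch\'e condition and each map $X(x,x')\ra Y(fx,fx')$ is flat in $M$.
\end{thm}

Write $O_j$ for the free $j$-cell, and $O_n*_kO_n$ for the free pair of
$n$-cells composable along a $k$-cell.

\begin{thm}\label{thm:conduche}
Let $f\colon X\ra Y$ be a functor of $(\infty,n)$-categories, with
$1\leq n\leq\infty$.  The following are equivalent.
\begin{enumerate}
\item The functor $f$ is exponentiable.
\item The Conduch\'e condition holds for $f$, and for each functor
  $X(u,v)\ra Y(fu,fv)$, where $u,v$ are parallel $(k-1)$-cells of $X$
  and $0<k<n$.
\end{enumerate}
If $n<\infty$, these are also equivalent to the following.
\begin{enumerate}
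\item[(3)] For each $0\leq k<n$ and each functor $O_n*_kO_n\ra Y$,
  pullback along $f$ preserves the pushout
  $O_n*_kO_n\simeq O_n\amalg_{O_k}O_n$.
\end{enumerate}
\end{thm}

No value of $k$ can be omitted in (3), and it is not enough to test
whiskerings of cells (\S\ref{subsec:sharp}).

\begin{thm}\label{thm:slices}
Let $Y$ be an $(\infty,n)$-category, with $1\leq n\leq\infty$.  The
$\infty$-category of $(\infty,n)$-categories over $Y$ is cartesian
closed if and only if, for each $0\leq k<n$ and each composable pair
$u\ra v\ra w$ of $(k+1)$-cells of $Y$, at least one of the two is an
equivalence.
\end{thm}

\subsection{Relation to earlier work}

We build on \cite{Rez10}, and especially on the decomposition of a
product of two suspensions given there.  The variants of Rezk's theorem
due to Bergner and Rezk \cite{BR20} and to Gindi \cite{Gin18} keep the
hypothesis that $M$ is cartesian.  Stubbe and Yu \cite{SY25} decide when
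categories enriched in a quantaloid form a cartesian closed category.
Their base is closed but not in general cartesian, whereas ours is
cartesian monoidal but not in general closed.

Exponentiable functors of ordinary categories were characterized by
Giraud \cite{Gir64} and Conduch\'e \cite{Con72}.  The case $n=1$ of
\eqref{thm:conduche} is due to Lurie \cite[\S B.3]{HA} and Ayala and
Francis \cite{AF20}, and we use it as an input.  Ayala and Francis ask
for $(\infty,n)$-categorical counterparts of exponentiable fibrations.
Clementino, Hofmann and Stubbe \cite{CHS09} give a criterion for
quantaloid-enriched categories, which like \eqref{thm:flat} has a local
part and a factorization part.  Blom, Loubaton and Ruit \cite{BLR26}
treat weak Segal fibrations over algebraic patterns.  As in
\cite{AF20} and \cite{BLR26}, we test pullback on the generators of a
localization of presheaves.

For $n\geq2$, it is known that cocartesian fibrations are exponentiable
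(Loubaton \cite{Lou24}, Gepner and Heine \cite{GHe26}; see also
\cite{AHM26}).  Gepner and Heine also show that they are exactly the
exponentiable functors which are locally cocartesian.  The case $Y=O_k$
of \eqref{thm:slices} is due to Barwick and Schommer-Pries
\cite{BSP21}.  We have not found the criteria
\eqref{thm:flat}--\eqref{thm:slices} in the literature for $n\geq2$.

Two cases are not settled here.  We do not compute a positive defect of
$\Theta M$ when the initial object of $M$ is not strict.  Nor do we
characterize flat maps when $M$ is not cartesian; the statement of
\eqref{thm:flat} is false in that generality \eqref{ex:metric}.

\section{Presentations and their defects}

\subsection{Conventions}

We work in the $\infty$-category $\cP(C)$ of presheaves of spaces which
underlies $\sPsh(C)^{\mathrm{inj}}$, so all limits, colimits and mapping
spaces are derived.  Colimits in $\cP(C)$ are stable under pullback.  We
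write $F$ for the Yoneda functor and $1$ for the terminal object, and we
identify spaces with constant presheaves.  Let $\cM\subseteq\cP(C)$ be
the full subcategory of $\sS$-local objects.

A class of maps is \dfn{strongly saturated} if it is closed under
cobase change and under colimits in the arrow category, and has the
two-out-of-three property.  The preimage of such a class under a colimit
preserving functor is strongly saturated.  The class $\oS$ of
$\sS$-equivalences is the smallest strongly saturated class containing
$\sS$ \cite[5.5.4.10, 5.5.4.15]{HTT}.  By \cite[2.11, 2.22]{Rez10}, $M$
is cartesian if and only if $s\times Fc\in\oS$ for all $s\in\sS$ and
$c\in C$.  In that case $\oS$ is closed under finite products.

\begin{lemma}\label{lemma:slice}
Let $T$ be $\sS$-local.  If a strongly saturated class in
$\cP(C)_{/T}$ contains every map over $T$ which lies in $\sS$, then it
contains every map over $T$ which lies in $\oS$.
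\end{lemma}
\begin{proof}
Since $T$ is local, an object $K\ra T$ is local for the given set of
maps if and only if $K$ is $\sS$-local.  An $\sS$-equivalence over $T$
induces an equivalence on spaces of maps over $T$ into such a $K$.  Now
apply \cite[5.5.4.15]{HTT} in the slice.
\end{proof}

\subsection{$d$-epic maps}

Say that $g\colon K\ra T$ is \dfn{$d$-epic} if $\Map(g,W)$ has
$(d-2)$-truncated fibers for all local $W$.  This property depends only
on $Lg$, and the $d$-epic maps are closed under composition and
colimits.  Let $\nabla g\colon T\amalg_KT\ra T$ be the codiagonal.  Since
$\Map(\nabla g,W)$ is the diagonal of $\Map(g,W)$, the map $g$ is
$d$-epic if and only if $\nabla^dg\in\oS$.

The $d$-epic maps do not have the two-out-of-three property, so we also
need a relative notion.  Let $\mathbb S^{d-1}$ be the sphere, with
$\mathbb S^{-1}=\varnothing$.  For $K$ over $T$, put
\[
\Phi_T(K)=K\amalg_{\mathbb S^{d-1}\times K}(\mathbb S^{d-1}\times T).
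\]
Let $\cE_d(T)$ be the class of maps $g$ in $\cP(C)_{/T}$ such that
$\Phi_T(g)\in\oS$.

\begin{lemma}\label{lemma:E}
The classes $\cE_d(T)$ have the following properties.
\begin{enumerate}
\item $\cE_d(T)$ is strongly saturated, and it contains the
  $\sS$-equivalences over $T$.
\item Composition with a map $T\ra T'$ carries $\cE_d(T)$ into
  $\cE_d(T')$.
\item A map $K\ra T$ lies in $\cE_d(T)$ if and only if it is $d$-epic.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), note that $\Phi_T$ preserves colimits as a functor to presheaves
under $\mathbb S^{d-1}\times T$, and that $\mathbb S^{d-1}\times g$ is a
colimit of copies of $g$.  For (2), $\Phi_{T'}(g)$ is a cobase change of
$\Phi_T(g)$.  For (3), the map $\Phi_T(K)\ra\Phi_T(T)=T$ is the $d$-fold
codiagonal of $K\ra T$.
\end{proof}

\begin{prop}\label{prop:criterion}
The model category $M$ is $d$-cartesian if and only if
\[
s\times Fc\in\cE_d(LK'\times LFc)
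\]
for all $s\colon K\ra K'$ in $\sS$ and all $c\in C$.
\end{prop}
\begin{proof}
If $M$ is $d$-cartesian, then $K\times Fc$ and $K'\times Fc$ both map to
$LK'\times LFc$ by $d$-epic maps.  The condition follows from
\eqref{lemma:E} and two-out-of-three.

Conversely, fix $A$ and $B$, and put $T=LA\times LB$.  The maps $g$ over
$LA$ with $g\times B\in\cE_d(T)$ form a strongly saturated class.  It
contains each $s\colon K\ra K'$ in $\sS$ lying over $LA$.  Indeed,
$s\times B$ is a colimit of maps $s\times Fc$, and each map
$K'\times Fc\ra T$ factors through $LK'\times LFc$.  By
\eqref{lemma:slice}, the map $A\times B\ra LA\times B$ lies in
$\cE_d(T)$.  By symmetry so does $LA\times B\ra T$.  Hence the composite
is $d$-epic.
\end{proof}

Since $\cE_0(T)$ consists of the $\sS$-equivalences over $T$, this
confirms that $0$-cartesian means cartesian.

\begin{rem}\label{rem:intrinsic}
If representables are local, then the defect depends only on $\cM$.
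Namely, $M$ is $d$-cartesian if and only if every comparison map
\[
\colim_i(A_i\times B)\ra(\colim_iA_i)\times B
\]
in $\cM$ is $d$-epic.  For necessity, take $A$ to be the colimit of the
$A_i$ in $\cP(C)$.  For sufficiency, write $A$ as a colimit of
representables to see that $A\times B\ra LA\times B$ is $d$-epic when $B$
is local.  It is then $d$-epic for all $B$ by passage to colimits, and we
conclude by symmetry.
\end{rem}

\begin{rem}\label{rem:strict}
If $M$ is $1$-cartesian and $W$ is local, then
$L\varnothing\ra L\varnothing\times W$ is an epimorphism with a
retraction, and hence an equivalence.  So any map $W\ra L\varnothing$
exhibits $W$ as a retract of the initial object $L\varnothing\times W$.
Thus $M$ has a strict initial object.
\end{rem}

\subsection{Flat and exponentiable maps}

For $f\colon X\ra Y$, we write $f^*$ for the functor $X\times_Y{-}$.  If
$X$ and $Y$ are local, then \eqref{lemma:slice} shows that $f$ is flat if
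and only if $f^*s\in\oS$ for all $s\in\sS$ lying over $Y$.

\begin{prop}\label{prop:flat-exp}
A flat map is exponentiable in $\cM$.  The converse holds if
representables are local.
\end{prop}
\begin{proof}
The functor $f^*$ preserves local objects.  So $f$ is flat if and only
if $Lf^*K\ra f^*LK$ is an equivalence for all $K$ over $Y$.  In that case
$f^*$ preserves colimits in $\cM_{/Y}$, and so has a right adjoint.  For
the converse, write $K$ as a colimit of representables.
\end{proof}

\section{Segal objects and their localizations}

\subsection{Presheaves on $\Theta C$}\label{subsec:recall}

The objects of $\Theta C$ are written $[m](c_1,\dots,c_m)$, with
$c_i\in C$.  A map $[q](c_1,\dots,c_q)\ra[m](c'_1,\dots,c'_m)$ consists
of $\delta\colon[q]\ra[m]$ in $\Delta$ and maps $c_i\ra c'_j$ for
$\delta(i-1)<j\leq\delta(i)$.  We regard simplicial spaces as presheaves
on $\Theta C$ by means of the projection to $\Delta$, and we write
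$\Delta[m]$ for the $m$-simplex.  For $A_1,\dots,A_m$ in $\cP(C)$, Rezk's
intertwining functor is given by
\[
V[m](A_1,\dots,A_m)\bigl([q](c_1,\dots,c_q)\bigr)=
\coprod_{\delta\colon[q]\ra[m]}\ \prod_{i=1}^q\
\prod_{j=\delta(i-1)+1}^{\delta(i)}A_j(c_i).
\]
Thus $V[m](Fc_1,\dots,Fc_m)=F[m](c_1,\dots,c_m)$.  We abbreviate $V[1]$
to $\Sigma$.  The \dfn{Segal maps} are the maps
\begin{equation}\label{eq:segal}
\Sigma A_1\amalg_1\cdots\amalg_1\Sigma A_m\ra V[m](A_1,\dots,A_m).
\end{equation}
The set $\Se_C$ consists of those in which all $A_i$ are representable.
The set $\Cpt_C$ consists of the map $E\ra1$, where $E$ is the nerve of
the free isomorphism.  Finally,
\[
\sS_\Theta=\Se_C\cup\Cpt_C\cup\Sigma\sS,
\]
and we write $L_\Theta$ for the corresponding localization.

A \dfn{Segal object} is a $\Se_C$-local presheaf $X$.  Its \dfn{objects}
are the points of $X[0]$.  Its \dfn{mapping object} $X(x,x')\in\cP(C)$
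sends $c$ to the fiber of $X[1](c)\ra X[0]^2$ over $(x,x')$.  It is
\dfn{complete} if it is $\Cpt_C$-local.  We use the following results of
\cite{Rez10}.
\begin{enumerate}
\item[(R1)] The functor $\Sigma\colon\cP(C)\ra\cP(\Theta C)_{1\amalg1/}$
  is left adjoint to $(X,x,x')\mapsto X(x,x')$ (4.5, 4.12).  Hence
  $\Sigma$ preserves pushouts and carries $\oS$ into $\oST$.
\item[(R2)] There is a natural equivalence (4.9)
  \[
  \Sigma A\times\Sigma B\simeq
  V[2](A,B)\amalg_{\Sigma(A\times B)}V[2](B,A).
  \]
\item[(R3)] Every map \eqref{eq:segal} is a $\Se_C$-equivalence (5.3).
\item[(R4)] The presentations $(\Theta C,\Se_C)$ and
  $(\Theta C,\Se_C\cup\Cpt_C)$ are cartesian (6.1, 7.21).
\item[(R5)] A Segal object $X$ is complete if and only if its
  \dfn{underlying Segal space} $[m]\mapsto\Map(\Delta[m],X)$ is complete
  (7.8).  It is $\Sigma\sS$-local if and only if its mapping objects are
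  $\sS$-local (8.3).
\end{enumerate}
We also use the following fact about Segal spaces
\cite[7.6, 7.7]{Rez01}.  A map between them is a
$(\Se_1\cup\Cpt_1)$-equivalence if and only if it is fully faithful and
essentially surjective.

\subsection{Evaluation at an object of $C$}\label{subsec:eval}

For $K\in\cP(\Theta C)$ and $c\in C$, let $K\at c$ be the simplicial
space $[m]\mapsto K[m](c,\dots,c)$.  This construction is natural in $c$,
and it preserves limits and colimits.  If $X$ is a Segal object, then
$X\at c$ is a Segal space, with space of objects $X[0]$ and mapping
spaces $X(x,x')(c)$.

Evaluation fixes simplicial spaces.  It carries the map
\eqref{eq:segal} to the map of the same form for the category $1$ and the
spaces $A_i(c)$.  So by (R3) it carries $\Se_C$-equivalences to
$\Se_1$-equivalences, and $(\Se_C\cup\Cpt_C)$-equivalences to
$(\Se_1\cup\Cpt_1)$-equivalences.

\subsection{Mapping objects of a localization}

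Versions of the next two results appear in
\cite{Rez01,BR20,GH15,Tuo25}.  We give a proof which applies to an
arbitrary $C$.

\begin{prop}\label{prop:homs}
Let $M$ be cartesian, and let $P$ be a Segal object.  The map
$\eta\colon P\ra L_\Theta P$ is surjective on $\pi_0$ of spaces of
objects, and it induces equivalences
$L(P(x,x'))\simeq(L_\Theta P)(\eta x,\eta x')$.
\end{prop}
\begin{proof}
Let $P\ra P'$ be the localization at $\Se_C\cup\Sigma\sS$.  For a space
$J$, let $\cosk J$ be the simplicial space $[m]\mapsto J^{m+1}$.  Then
$\Map(K,\cosk J)\simeq\Map(K[0],J)$, so $\cosk J$ is
$(\Se_C\cup\Sigma\sS)$-local.  It follows that $P[0]\ra P'[0]$ is an
equivalence.  Call this space $I$.

Let $\Delta_I$ be the $\infty$-category of simplices of $\cosk I$; its
objects are the tuples $(x_0,\dots,x_m)$ of points of $I$.  Evaluation
defines a colimit preserving functor
\[
D\colon\cP(\Theta C)_{/\cosk I}\ra\cP(\Delta\times C)_{/\cosk I}
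\simeq\Fun(\Delta_I^\op,\cP(C)).
\]
Call an object $N$ of the target \emph{good} if its values are
$\sS$-local and the maps $N(x_0,\dots,x_m)\ra\prod_iN(x_{i-1},x_i)$ are
equivalences for all $m\geq0$.  Then $DP'$ is good.  So is $L\circ DP$,
because $L$ preserves finite products.

Let $N$ be good, and let $g$ be a map over $\cosk I$.  We claim that
$\Map(Dg,N)$ is an equivalence if $g\in\Se_C\cup\Sigma\sS$.  For
$g\in\Se_C$ this follows from \S\ref{subsec:eval}, since $N$ and
$\cosk I$ are Segal spaces at each $c$.  For $g=\Sigma s$, each value of
$Dg$ is a colimit of copies of $s$ and of identity maps, and so lies in
$\oS$.  This proves the claim.  By \eqref{lemma:slice}, the same holds for
$g\colon P\ra P'$.  Thus $L\circ DP\ra DP'$ is a map of good objects which
induces an equivalence on maps into every good object.  It is therefore an
equivalence, so that $P'(x,x')\simeq L(P(x,x'))$.

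Next let $P'\ra P''$ be the localization at $\Se_C\cup\Cpt_C$.  By
\S\ref{subsec:eval}, each map $P'\at c\ra P''\at c$ is a
$(\Se_1\cup\Cpt_1)$-equivalence of Segal spaces, and hence is fully
faithful.  So $P'\ra P''$ is an equivalence on mapping objects.  Consider
the full subobject of $P''$ on those components of $P''[0]$ which meet the
image of $I$.  It is a complete Segal object through which $P'\ra P''$
factors.  Its inclusion therefore has a section, so it is all of $P''$.
Thus all mapping objects of $P''$ are $\sS$-local, and $P''=L_\Theta P$.
\end{proof}

\begin{cor}\label{cor:dk}
Let $M$ be cartesian, and let $g\colon P\ra P'$ be a map of Segal objects
which is surjective on $\pi_0$ of spaces of objects.  Then $g\in\oST$ if
and only if each map $P(x,x')\ra P'(gx,gx')$ lies in $\oS$.
\end{cor}
\begin{proof}
Necessity follows from \eqref{prop:homs}.  Conversely, by
\eqref{prop:homs} the map $L_\Theta g$ is an equivalence on mapping
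objects and is surjective on $\pi_0$ of objects.  So it is an equivalence
on underlying complete Segal spaces, and in particular at $[0]$.  It is
then an equivalence at each $[1](c)$, and hence everywhere.
\end{proof}

\section{The $\Theta$ construction lowers the defect}

In this section we prove \eqref{thm:defect}.  The reason for the shift
in $d$ is that in (R2) the presheaf $A\times B$ appears as the locus along
which two triangles are glued.  A change in $A\times B$ therefore affects
the square only through its codiagonal.

\subsection{Squares with a prescribed diagonal}\label{subsec:Q}

Fix presheaves $A'$ and $B'$ on $C$, and put $K'=A'\times B'$.  For a
presheaf $R$ equipped with two maps $K'\ra R$, define
\[
Q(R)=V[2](A',B')\amalg_{\Sigma K'}\Sigma R\amalg_{\Sigma K'}V[2](B',A').
\]
The functor $Q\colon\cP(C)_{K'\amalg K'/}\ra\cP(\Theta C)$ preserves
pushouts, and so commutes with $\nabla$.  Each map $Q(r)$ is a cobase
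change of $\Sigma r$, so $Q$ carries $\oS$ into $\oST$.

We claim that $Q(R)$ is a Segal object.  It maps to
$\Delta[1]\times\Delta[1]$.  For $p\leq p'$ in $[1]\times[1]$, let
$H(p,p')$ be $1$ if $p=p'$, the appropriate one of $A',B'$ along a side of
the square, and $R$ along the diagonal.  Evaluate at
$[q](c_1,\dots,c_q)$, and take the fiber over a simplex
$\delta\colon[q]\ra[1]\times[1]$.  If $\delta$ passes through $10$ or
$01$, then only the corresponding triangle contributes.  Otherwise the
fiber is that of $\Sigma R$.  In each case it is
\[
\prod_{i=1}^qH(\delta(i-1),\delta(i))(c_i).
\]
This proves the claim.  It also shows that the mapping objects of $Q(R)$
are the $H(p,p')$ for $p\leq p'$, and are empty otherwise.

\begin{lemma}\label{lemma:key}
Let $a\colon A\ra A'$ and $b\colon B\ra B'$ be $\sS$-equivalences.  Then
$\Sigma a\times\Sigma b$ is $d$-epic for $\sS_\Theta$ if and only if
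$Q(\nabla^{d+1}(a\times b))\in\oST$.  In particular, it is $d$-epic if
$a\times b$ is $(d+1)$-epic.
\end{lemma}
\begin{proof}
Put $K=A\times B$.  By (R2), the map $\Sigma a\times\Sigma b$ factors as
\begin{multline*}
V[2](A,B)\amalg_{\Sigma K}V[2](B,A)\ra
V[2](A',B')\amalg_{\Sigma K}V[2](B',A')\\
\ra V[2](A',B')\amalg_{\Sigma K'}V[2](B',A').
\end{multline*}
The first map lies in $\oST$, by (R1) and (R3).  Since $\Sigma$ preserves
pushouts, the second map is $Q(K'\amalg_KK')\ra Q(K')$, that is,
$Q(\nabla(a\times b))$.  Its $d$-fold codiagonal is
$Q(\nabla^{d+1}(a\times b))$.
\end{proof}

\subsection{Proof of \eqref{thm:defect}(1)}

Suppose that $M$ is $(d+1)$-cartesian.  We verify the criterion
\eqref{prop:criterion} for $(\Theta C,\sS_\Theta)$.  For the maps in
$\Se_C\cup\Cpt_C$ it holds by (R4) and \eqref{lemma:E}(1).  So let
$s\colon A\ra A'$ be in $\sS$, let $\theta\in\Theta C$, and put
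$T=L_\Theta\Sigma A'\times L_\Theta F\theta$.

Consider the class of objects $N$ over $L_\Theta F\theta$ such that
$\Sigma s\times N\in\cE_d(T)$.  We must show that it contains $F\theta$.
It is closed under colimits, and by (R4) it is invariant under
$\Se_C$-equivalences.  It contains every $1\ra L_\Theta F\theta$, because
$\Sigma s\in\oST$.  In view of \eqref{eq:segal}, it remains to show that it
contains every $\Sigma Fc\ra L_\Theta F\theta$.

Put $T_0=\Sigma LA'\times\Sigma LFc$.  By (R1), the map
$\Sigma A'\times\Sigma Fc\ra T$ factors through $T_0$.  By hypothesis,
$A\times Fc$ and $A'\times Fc$ map to $LA'\times LFc$ by $(d+1)$-epic maps.
By \eqref{lemma:key}, the objects $\Sigma A\times\Sigma Fc$ and
$\Sigma A'\times\Sigma Fc$ therefore map to $T_0$ by $d$-epic maps.  Now
\eqref{lemma:E} shows that $\Sigma s\times\Sigma Fc$ lies in $\cE_d(T_0)$,
and hence in $\cE_d(T)$.
\qed

\subsection{Proof of \eqref{thm:defect}(2)}

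Suppose that $U=L\varnothing$ is strict.  For local $W$, the projection
$W\times U\ra U$ is an equivalence, so $W(c)$ is contractible whenever
$U(c)$ is non-empty.  Taking $W=U$ shows that $U$ is a subobject of $1$.
Regard it as a sieve, and put
\[
\sS^U=\{\varnothing\ra Fc\mid c\in U\}\subseteq\oS.
\]
The presentation $(C,\sS^U)$ is cartesian, since for $c\in U$ each
$Fc\times Fc'$ is a colimit of representables from $U$.  Let $\Lambda$ be
the localization at $(\sS^U)_\Theta$.  It preserves finite products, by
part (1).

Let $P$ be a Segal object each of whose mapping objects is empty or
$\sS$-local.  Apply \eqref{prop:homs} to $(C,\sS^U)$.  We find that
$P\ra\Lambda P$ replaces the empty mapping objects by $U$ and leaves the
local ones unchanged.  Hence $\Lambda P$ is $\sS_\Theta$-local, and
$\Lambda P\simeq L_\Theta P$.

Now suppose that $\Theta M$ is $d$-cartesian.  Let $a\colon A\ra A'=LA$
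and $b\colon B\ra B'=LB$ be localization maps.  The composite
\[
\Sigma A\times\Sigma B\ra\Sigma A'\times\Sigma B'\ra
\Lambda\Sigma A'\times\Lambda\Sigma B'\simeq
L_\Theta\Sigma A\times L_\Theta\Sigma B
\]
is $d$-epic.  Its second factor lies in $\oST$, since $\Lambda$ preserves
products.  So $\Sigma a\times\Sigma b$ is $d$-epic, and
$Q(\nabla^{d+1}(a\times b))\in\oST$ by \eqref{lemma:key}.

For any $R$ under $K'\amalg K'$, we have
\[
L_\Theta Q(R)\simeq L_\Theta Q(LR)\simeq\Lambda Q(LR),
\]
by \S\ref{subsec:Q} and the observation above.  Thus the mapping object of
$L_\Theta Q(R)$ from $00$ to $11$ is $LR$, naturally in $R$.  It follows
that $\nabla^{d+1}(a\times b)\in\oS$, so $M$ is $(d+1)$-cartesian.

The last assertion of the theorem follows by induction.  Indeed,
$\varnothing$ is $\sS_\Theta$-local, since every map in $\sS_\Theta$ has
non-empty source.
\qed

\medskip

If $\varnothing$ and the representables are $\sS$-local, then the same is
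true for $\sS_\Theta$, by the formula for $V$ and (R5).  So
\eqref{rem:intrinsic} gives the following.

\begin{cor}
Suppose that $\varnothing$ and the representables are $\sS$-local.  The
$\infty$-category of $\Theta$-spaces over $M$ is cartesian closed if and
only if every map $\colim_i(A_i\times B)\ra(\colim_iA_i)\times B$ in $\cM$
is an epimorphism.
\end{cor}

\begin{exam}\label{ex:all-defects}
If all local presheaves are levelwise $k$-truncated, then $M$ is
$(k+2)$-cartesian, because a map between $k$-truncated spaces has
$k$-truncated fibers.  This bound is attained.  Let $C$ be the discrete
category $\{p,q\}$, and let $-1\leq k\leq\infty$.  Let $\sS$ consist of
$Fp\ra1$ and, if $k<\infty$, the maps $\mathbb S^{k+1}\times Fc\ra Fc$.
The local objects are the pairs $(W_p,W_q)$ of $k$-types such that $W_p$ is
empty or $W_q$ is contractible.  In particular $\varnothing$ is local.  For
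$A=Fp$ and $B=Fq$, the map $A\times B\ra LA\times LB$ is
$\varnothing\ra Fq$.  Mapping it into $(\varnothing,W_q)$ gives $W_q\ra1$,
where $W_q$ is an arbitrary $k$-type.  So the defect is exactly $k+2$, and
$\Theta^nM$ is cartesian if and only if $n\geq k+2$.
\end{exam}

\begin{exam}\label{ex:metric}
Consider metric spaces, with infinite distances allowed, and non-expanding
maps.  This category is locally presentable, and the subcategory $C$ of
non-empty finite spaces is dense.  It is therefore $\cM$ for some
presentation $(C,\sS)$.  Colimit cocones of metric spaces are jointly
surjective, so $A\times B\ra LA\times LB$ is surjective on points.  Hence
$M$ is $1$-cartesian, and $\Theta M$ is cartesian.

However, $M$ is not cartesian.  Let $I_r$ consist of two points at distance
$r$.  Product with $I_2$ does not preserve the pushout $I_1\amalg_1I_1$:
opposite corners are at distance $2$ in the product, and at distance $3$ in
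the pushout of the products.  Thus $\Sigma I_2\ra1$ is flat although
$I_2\ra1$ is not.
\end{exam}

\section{Arbitrary initial objects}

We now prove \eqref{thm:general}.  The sieve $U$ exists because local
objects are closed under limits.  The model category $M^+$ is presented by
$\sS\cup\{\varnothing\ra Fc\mid c\in U\}$, and $U$ is a strict initial
object for it.  Consider the following condition.
\begin{enumerate}
\item[($*$)] Every mapping object of every $\Theta$-space over $M$ takes
  contractible values on $U$.
\end{enumerate}
By (R5), this says that $\Theta M=\Theta(M^+)$.  Given
\eqref{thm:defect}, the theorem therefore follows from the next two
lemmas.

\begin{lemma}
Condition $(*)$ is equivalent to condition \eqref{thm:general}(1).
\end{lemma}
\begin{proof}
Assume $(*)$, and let $G$ be an $\sS$-local $A_\infty$-monoid.  Rectify $G$
to a presheaf of simplicial monoids \cite[4.1.8.4]{HA}.  Its nerve
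$[m](c_1,\dots,c_m)\mapsto\prod_iG(c_i)$ is a Segal object, with one object
and with mapping object $G$.  By \eqref{prop:homs} for $(C,\varnothing)$,
the completion of the nerve is a $\Theta$-space over $M$ with $G$ as a
mapping object.  So $G$ is contractible on $U$.

Conversely, assume (1), and let $x,x'$ be objects of a $\Theta$-space $Z$.
The endomorphism objects of $Z$ are local monoids.  So for $c\in U$, the
Segal space $Z\at c$ has contractible endomorphism spaces.  If
$Z(x,x')(c)$ and $Z(x',x)(c)$ are both non-empty, then $x$ and $x'$ are
equivalent in $Z\at c$, and both spaces are contractible.  Hence
$Z(x,x')\times Z(x',x)\times U$ is a local subobject of $U$.  By
minimality it is $U$, which proves $(*)$.
\end{proof}

\begin{lemma}
If $\Theta M$ is cartesian, then $(*)$ holds.
\end{lemma}
\begin{proof}
For objects $x,x'$ of a $\Theta$-space $Z$, let $\Iso_Z(x,x')$ be the fiber
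over the identities of the map
\begin{align*}
Z(x',x)\times Z(x,x')\times Z(x',x)&\ra Z(x',x')\times Z(x,x),\\
(g,f,h)&\mapsto(fg,hf).
\end{align*}
This presheaf is $\sS$-local.  Its value at $c$ is non-empty if and only if
$x$ and $x'$ are equivalent in $Z\at c$.  Let $U'$ be the set of $c$ at
which every presheaf of this form is non-empty.

Let $c\in U'$, and let $Z$ be a $\Theta$-space with an object $z$.  Since
$\Theta M$ is cartesian, $Z^Z$ is a $\Theta$-space.  So the identity map of
$Z$ and the constant map at $z$ are equivalent as objects of $(Z^Z)\at c$.
Using the evaluation map $(Z^Z)\at c\times Z\at c\ra Z\at c$, we see that
the identity functor of the $\infty$-category associated to $Z\at c$ is
equivalent to a constant functor.  Hence all the spaces $Z(x,x')(c)$ are
contractible, and so are all the spaces $\Iso_Z(x,x')(c)$.

For each $c\notin U'$, choose a presheaf $\Iso_Z(x,x')$ which is empty at
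$c$.  The product of these is $\sS$-local, contractible on $U'$, and empty
elsewhere.  Therefore $U\subseteq U'$, which proves $(*)$.
\end{proof}

\begin{exam}
Present simplicial commutative rings, or simplicial abelian groups, by
product preserving presheaves on the finitely generated free objects.  In
both cases $U=1$, and $M^+$ is trivial.  In neither case is $M$
$1$-cartesian, by \eqref{rem:strict}.  Every abelian group is a monoid
object, so for abelian groups $\Theta M$ is not cartesian.  A monoid object
in rings receives a map from the zero ring and so is zero.  Thus for rings
$\Theta M$ is cartesian.  This shows that strictness is needed in
\eqref{thm:defect}(2).
\end{exam}

\section{Flat maps of $\Theta$-spaces}

In this section $M$ is cartesian, and we prove \eqref{thm:flat}.

\subsection{Segal objects over $\Delta[2]$}

Let $P$ be a Segal object with a map to $\Delta[2]$.  For $J\subseteq[2]$,
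let $P_J$ be the full subobject on the objects lying over $J$, and put
$P_\wedge=P_{01}\amalg_{P_1}P_{12}$.  Let $x_0$ and $x_2$ be objects of $P_0$
and $P_2$.  For $c\in C$, consider the space of $(q+2)$-simplices of $P\at c$
with first vertex $x_0$, last vertex $x_2$, and all other vertices in $P_1$.
As $c$ and $q$ vary, these spaces form a simplicial object of $\cP(C)$,
augmented to $P(x_0,x_2)$.  Its $q$th term is
\begin{equation}\label{eq:bar}
\colim_{(z_0,\dots,z_q)\in P_1[0]^{q+1}}
P(x_0,z_0)\times P(z_0,z_1)\times\cdots\times P(z_q,x_2).
\end{equation}
Passing to the realization gives a map
\[
\beta_P\colon P(x_0,-)\otimes_{P_1}P(-,x_2)\ra P(x_0,x_2).
\]

We need the following result on $\infty$-categories
(\cite[B.3.2]{HA}, \cite[2.2.8]{AF20}).  For a functor $\cN\ra[2]$, the map
$\cN_{01}\amalg_{\cN_1}\cN_{12}\ra\cN$ is an equivalence if and only if, for
each morphism from $\cN_0$ to $\cN_2$, the $\infty$-category of its
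factorizations through $\cN_1$ is weakly contractible.

\begin{prop}\label{prop:glue}
The map $P_\wedge\ra P$ lies in $\oST$ if and only if $\beta_P\in\oS$ for all
$x_0$ and $x_2$.
\end{prop}
\begin{proof}
Let $P_\wedge\ra\widetilde P$ be the $\Se_C$-localization.  It maps to $P$.
As in the proof of \eqref{prop:homs}, it has the same space of objects as
$P_\wedge$, and hence as $P$.

Restriction over $\{0,1\}\subset[2]$ preserves $\Se_C$-equivalences, by
\eqref{lemma:slice}.  Indeed, the preimage of $\{0,1\}$ under a map
$[m]\ra[2]$ is an interval, so a Segal map restricts to a Segal map or an
equivalence.  Thus $P_{01}\ra\widetilde P_{01}$ is a $\Se_C$-equivalence of
Segal objects, and so is an equivalence.  The same holds over $\{1,2\}$.  In
particular, $\beta_{\widetilde P}$ and $\beta_P$ have the same source.

We claim that $\beta_{\widetilde P}$ is an equivalence.  Fix $c$, put
$N=\widetilde P\at c$, and let $\cN$ be the associated $\infty$-category.  By
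\S\ref{subsec:eval}, the map $N_{01}\amalg_{N_1}N_{12}\ra N$ is a
$\Se_1$-equivalence.  Hence $\cN\simeq\cN_{01}\amalg_{\cN_1}\cN_{12}$.  Let
$\phi$ be a point of $N(x_0,x_2)$.  The fiber of $\beta_{\widetilde P}(c)$
over $\phi$ is the realization of the Segal space of factorizations of $\phi$
through $N_1$.  The map from this Segal space to the $\infty$-category of
factorizations of $\phi$ through $\cN_1$ is a base change of the completion
map of $N_1$.  So it is fully faithful and surjective on components of
objects, and it induces an equivalence on realizations.  The fiber is thus
contractible by the result quoted above, which proves the claim.

We conclude that $\widetilde P\ra P$ is an equivalence on objects, and that on
mapping objects it is either an equivalence or one of the maps $\beta_P$.  Now
apply \eqref{cor:dk}.
\end{proof}

\subsection{The maps $\gamma(A,B)$}\label{subsec:gamma}

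Let $f\colon X\ra Y$ be a map of $\Theta$-spaces over $M$.  By (R1) and (R3),
a pair of maps $A\ra Y(y_0,y_1)$ and $B\ra Y(y_1,y_2)$ is the same as a map
$V[2](A,B)\ra Y$.  Then $P=f^*V[2](A,B)$ is a Segal object over $\Delta[2]$,
with $P_i=X_{y_i}$.  Its mapping objects over $01$, $12$ and $02$ are given by
$X_A$, $X_B$ and $X_{A\times B}$.  We define $\gamma(A,B)=\beta_P$.

By \eqref{eq:bar}, the map $\gamma(A,B)$ is the pullback of
$\gamma(Y(y_0,y_1),Y(y_1,y_2))$ along
$A\times B\ra Y(y_0,y_1)\times Y(y_1,y_2)$.  In particular, it preserves
colimits in each variable.  So the Conduch\'e condition implies that
$\gamma(A,B)\in\oS$ for all $A$ and $B$.

\begin{prop}\label{prop:generators}
Let $f\colon X\ra Y$ be a map of $\Theta$-spaces over $M$.
\begin{enumerate}
\item For $g\colon A\ra A'$ over $Y(y,y')$, we have $f^*\Sigma g\in\oST$ if
  and only if $X_A(x,x')\ra X_{A'}(x,x')$ lies in $\oS$ for all objects $x$ of
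  $X_y$ and $x'$ of $X_{y'}$.
\item Given $V[2](A,B)\ra Y$, the pullback of the Segal map of $V[2](A,B)$
  lies in $\oST$ if and only if $\gamma(A,B)\in\oS$ for all $x_0$ and $x_2$.
\item The functor $f^*$ carries all maps of $\Se_C$ over $Y$ into $\oST$ if
  and only if $f$ satisfies the Conduch\'e condition.
\item The functor $f^*$ carries all maps of $\Cpt_C$ over $Y$ into $\oST$.
\end{enumerate}
\end{prop}
\begin{proof}
In (1), $f^*\Sigma g$ is a map of Segal objects which is an equivalence on
objects.  The only mapping objects which it changes are the ones listed, so
\eqref{cor:dk} applies.  Statement (2) is \eqref{prop:glue}, and it gives the
``only if'' part of (3).

Suppose that $f$ satisfies the Conduch\'e condition.  Let $m\geq2$, and let
$P=f^*V[m](A_1,\dots,A_m)$.  Regard $P$ as lying over $\Delta[2]$ by means of
$j\mapsto\min(j,2)$.  Then
\[
P_\wedge=f^*\Sigma A_1\amalg_{f^*1}f^*V[m-1](A_2,\dots,A_m).
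\]
If $x_2$ lies over $j\geq2$, then
$\beta_P=\gamma(A_1,A_2\times\cdots\times A_j)$, which is in $\oS$.  So
$P_\wedge\ra P$ lies in $\oST$ by \eqref{prop:glue}, and (3) follows by
induction on $m$.

In (4), the pullback is a projection $X_y\times E\ra X_y$, which lies in $\oST$
by (R4).
\end{proof}

\begin{proof}[Proof of \eqref{thm:flat}]
By \eqref{lemma:slice}, $f$ is flat if and only if $f^*$ carries every map of
$\sS_\Theta$ over $Y$ into $\oST$.  By \eqref{prop:generators}, the maps of
$\Cpt_C$ impose no condition, and those of $\Se_C$ impose the Conduch\'e
condition.  The maps of $\Sigma\sS$ impose the condition that pullback along
each $X(x,x')\ra Y(fx,fx')$ carries $\sS$ into $\oS$.  By \eqref{lemma:slice}
again, this says that these maps are flat.
\end{proof}

\section{Exponentiable functors of $(\infty,n)$-categories}

\subsection{The presentations $(\Theta_n,\sT_n)$}

Let $\Theta_0=1$ and $\Theta_n=\Theta\Theta_{n-1}$.  Let
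$\Theta_\infty=\bigcup_n\Theta_n$, so that
$\Theta\Theta_\infty=\Theta_\infty$.  For $0\leq n\leq\infty$, put
\[
\sT_n=\bigcup_{0\leq k<n}
\Sigma^k(\Se_{\Theta_{n-k-1}}\cup\Cpt_{\Theta_{n-k-1}}).
\]
Then $\sT_n=(\sT_{n-1})_\Theta$ for $1\leq n\leq\infty$.  An
\dfn{$(\infty,n)$-category} is a $\sT_n$-local presheaf on $\Theta_n$.  The
empty presheaf and the representables are local, so flat and exponentiable
maps coincide \eqref{prop:flat-exp}.

These presentations are cartesian.  For finite $n$ this is Rezk's theorem.  For
$n=\infty$ it is also known, and one may argue as follows.  We show by
induction on $k$ that $s\times F\theta\in\overline{\sT_\infty}$ for all
$s\in\Sigma^k(\Se\cup\Cpt)$ and all $\theta$.  The case $k=0$ is (R4).  For
the inductive step, (R4) and \eqref{eq:segal} reduce us to $\theta=[0]$ or
$[1](c)$.  The first case is trivial.  The second is \eqref{lemma:key}, with
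$d=0$ and $b=\id_{Fc}$.

We have $O_j=\Sigma^j1$ and
$O_n*_kO_n=\Sigma^kV[2](O_{n-k-1},O_{n-k-1})$.  Applying $\Sigma^k$ to the
Segal map gives a $\sT_n$-equivalence of presheaves
\[
w_{n,k}\colon O_n\amalg_{O_k}O_n\ra O_n*_kO_n,
\]
and $w_{n,k}=\Sigma w_{n-1,k-1}$ for $k>0$.  Condition \eqref{thm:conduche}(3)
says that $f^*w_{n,k}$ is a $\sT_n$-equivalence for every $k$ and every map
$O_n*_kO_n\ra Y$.

\begin{proof}[Proof of \eqref{thm:conduche}]
Write $f_{u,v}$ for the functor $X(u,v)\ra Y(fu,fv)$ attached to parallel
$(k-1)$-cells $u,v$; for $k=0$ this means $f$ itself.  Fix a map $g$ of
presheaves on $\Theta_{n-k}$.  Applying \eqref{prop:generators}(1) $k$ times
shows that the following are equivalent:
\begin{itemize}
\item $f^*\Sigma^kg$ is a local equivalence, whenever $\Sigma^kg$ is placed
  over $Y$;
\item $f_{u,v}^*g$ is a local equivalence, for all $u,v$, whenever $g$ is
  placed over $Y(fu,fv)$.
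\end{itemize}
Take $g$ in $\Se\cup\Cpt$.  Then the equivalence of (1) and (2) follows from
\eqref{lemma:slice} and parts (3) and (4) of \eqref{prop:generators}.

Let $n$ be finite.  Clearly (1) implies (3).  We prove the converse by
induction on $n$.  The functors $X(x,x')\ra Y(fx,fx')$ are flat.  For $n=1$
this is trivial, and for $n>1$ they satisfy (3) in dimension $n-1$, by
\eqref{prop:generators}(1).  Since $\sT_{n-1}$ is cartesian, it follows from
\eqref{eq:bar} that the source and the target of $\gamma(A,B)$ preserve
$\sT_{n-1}$-equivalences in each variable.

Thus, for fixed $B$, the class of $A\ra Y(y_0,y_1)$ such that $\gamma(A,B)$ is
a $\sT_{n-1}$-equivalence is closed under colimits and retracts, and is
invariant under $\sT_{n-1}$-equivalences.  If such a class contains all maps
from $O_{n-1}$, then it contains everything.  Indeed, each $O_j$ with $j<n$ is
a retract of $O_{n-1}$, and each representable receives a
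$\sT_{n-1}$-equivalence from an iterated pushout of cells.  The same holds in
the variable $B$.  By \eqref{prop:generators}(2), the case $k=0$ of (3) says
that all the maps $\gamma(O_{n-1},O_{n-1})$ are $\sT_{n-1}$-equivalences.  So
$f$ satisfies the Conduch\'e condition, and it is flat by \eqref{thm:flat}.
\end{proof}

\subsection{Cartesian closed slices}

Call $Y$ \dfn{short} if it satisfies the condition in \eqref{thm:slices}.  The
mapping objects of a short $(\infty,n)$-category are short.

\begin{lemma}\label{lemma:endo}
If $Y$ is short, then each $Y(y,y)$ is a constant presheaf.
\end{lemma}
\begin{proof}
Put $H=Y(y,y)$.  An object of $H$ is composable with itself, so it is an
equivalence in $Y$.  We show by induction on $j\geq1$, for all short $Y$ at
once, that every $j$-cell of $H$ is an equivalence.

Let $\alpha\colon g\ra g'$ be a $1$-cell of $H$.  Composition with
$h=g'g^{-1}$ is an autoequivalence of $H$, which carries $\alpha$ to a $1$-cell
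$h\alpha\colon g'\ra hg'$.  One of the composable cells $\alpha$ and $h\alpha$
is an equivalence, and therefore both are.  For $j\geq2$, a $j$-cell of $H$ is a
$(j-1)$-cell of some non-empty $H(g,g')$.  By the case $j=1$ we have
$H(g,g')\simeq H(g,g)$, so the inductive hypothesis applies to the short object
$H$.

By completeness, the maps $\Map(O_{j-1},H)\ra\Map(O_j,H)$ are now equivalences.
The Segal conditions then show that $H$ is constant.
\end{proof}

\begin{lemma}\label{lemma:degenerate}
If $y_0=y_1$ and $A\ra Y(y_1,y_1)$ factors through the identity
$1\ra Y(y_1,y_1)$, then $\gamma(A,B)$ is an equivalence.  The same holds with
the roles of $A$ and $B$ exchanged.
\end{lemma}
\begin{proof}
Since $\gamma(A,B)$ is a pullback of $\gamma(1,B)$, we may assume that $A=1$.
Then $X_A(x_0,-)=X_{y_1}(x_0,-)$, and the augmented simplicial object
\eqref{eq:bar} has an extra degeneracy, given by the identity of $x_0$.
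\end{proof}

\begin{proof}[Proof of \eqref{thm:slices}]
The slice over $Y$ is cartesian closed if and only if every functor $X\ra Y$ is
exponentiable.

Suppose that $Y$ is short.  By \eqref{thm:conduche}, it suffices to verify the
Conduch\'e condition for every functor with short target.  Given
$Fc\ra Y(y_0,y_1)$ and $Fc'\ra Y(y_1,y_2)$, choose points of $Fc$ and $Fc'$.
Their images are composable $1$-cells, so one of them, say the first, is an
equivalence.  By completeness we may assume that $y_0=y_1$ and that this
$1$-cell is the identity.  By \eqref{lemma:endo}, the map $Fc\ra Y(y_1,y_1)$
then factors through the identity, and \eqref{lemma:degenerate} applies.

Conversely, let $a\colon y_0\ra y_1$ and $b\colon y_1\ra y_2$ be $1$-cells which
are not equivalences, and let $f\colon X=O_1\ra Y$ classify $ba$.  Let $A=B=1$
pick out $a$ and $b$, and let $x_0,x_2$ be the two objects of $X$.  An object $z$
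of $X_{y_1}$ lies over $x_0$ or over $x_2$.  In the first case $X_A(x_0,z)$ is
empty, because $a$ is not an equivalence.  In the second case $X_B(z,x_2)$ is
empty, because $b$ is not.  So $\gamma(A,B)$ has empty source and non-empty
target.  Since $\varnothing$ is local, $f$ fails the Conduch\'e condition.  If
$a$ and $b$ are instead $(k+1)$-cells, let $O_{k+1}\ra Y$ classify $ba$.  The
same argument applies to the induced functor $O_1\ra Y(u,v)$ on $k$-fold mapping
objects.
\end{proof}

\subsection{The test shapes are needed}\label{subsec:sharp}

Fix $k<n$, and apply $\Sigma^k$ to the inclusion $\{0,2\}\ra[2]$.  By the proof
just given, the resulting functor is not exponentiable.  For $j\neq k$, each
$j$-fold mapping object of $\Sigma^k[2]$ is empty, a point, or a suspension.  So
\eqref{lemma:degenerate} shows that condition \eqref{thm:conduche}(3) holds for
every $j\neq k$.  Thus none of the $n$ conditions follows from the others.

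Horizontal composites of $2$-cells are generated by whiskerings.  One might
therefore expect that it suffices to test $\gamma(A,B)$ when one of $A,B$ is a
point.  This is false already for $n=2$.  Let $Y=O_2*_0O_2$, so that
$Y(0,1)=Y(1,2)=[1]$ and $Y(0,2)=[1]\times[1]$.  Let $X$ be the $2$-category over
$Y$ whose fibers over $0$ and $2$ are single objects $x_0$ and $x_2$, and whose
fiber over $1$ is the poset $\{l,r,b,t\}$ with $l,r<b,t$.  The other non-empty
mapping objects of $X$ are the following subposets of those of $Y$:
\[
\begin{array}{c|cccc}
z&l&r&b&t\\ \hline
X(x_0,z)&\{0\}&\{1\}&[1]&[1]\\
X(z,x_2)&[1]&[1]&\{0\}&\{1\}
\end{array}
\qquad\text{and}\qquad X(x_0,x_2)=[1]\times[1].
\]
These are closed under composition in $Y$.  Each functor on mapping objects is an
identity or has short target, and so is exponentiable.

For $(y_0,y_1,y_2)=(0,1,2)$ and $A=B=[1]$, the non-degenerate part of
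\eqref{eq:bar} consists of the four sides of the square in degree $0$ and its
four corners in degree $1$.  So $\gamma(A,B)$ is the inclusion of the boundary of
$\Delta[1]\times\Delta[1]$.  This is not a $\sT_1$-equivalence, since the boundary
generates a square which does not commute.  Hence $X\ra Y$ is not exponentiable.
But if one of $A,B$ is a point, then $A\times B$ maps into the boundary, and
$\gamma(A,B)$ is an equivalence.  All other triples $(y_0,y_1,y_2)$ are covered by
\eqref{lemma:degenerate}.

\begin{thebibliography}{AHM26}

\bibitem[AHM26]{AHM26}
F.~Abell\'an, R.~Haugseng, and L.~Martini, \emph{Free fibrations, lax colimits
and Kan extensions for $(\infty,2)$-categories}, arXiv:2602.07604.

\bibitem[AF20]{AF20}
D.~Ayala and J.~Francis, \emph{Fibrations of $\infty$-categories}, High. Struct.
\textbf{4} (2020), 168--265.

\bibitem[BSP21]{BSP21}
C.~Barwick and C.~Schommer-Pries, \emph{On the unicity of the theory of higher
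categories}, J. Amer. Math. Soc. \textbf{34} (2021), 1011--1058.

\bibitem[BR20]{BR20}
J.~E. Bergner and C.~Rezk, \emph{Comparison of models for
$(\infty,n)$-categories, II}, J. Topol. \textbf{13} (2020), 1554--1581.

\bibitem[BLR26]{BLR26}
T.~Blom, F.~Loubaton, and J.~Ruit, \emph{Day convolution for algebraic
patterns}, arXiv:2603.29815.

\bibitem[CHS09]{CHS09}
M.~M. Clementino, D.~Hofmann, and I.~Stubbe, \emph{Exponentiable functors between
quantaloid-enriched categories}, Appl. Categ. Structures \textbf{17} (2009),
91--101.

\bibitem[Con72]{Con72}
F.~Conduch\'e, \emph{Au sujet de l'existence d'adjoints \`a droite aux foncteurs
``image r\'eciproque'' dans la cat\'egorie des cat\'egories}, C. R. Acad. Sci.
Paris S\'er. A \textbf{275} (1972), 891--894.

\bibitem[GH15]{GH15}
D.~Gepner and R.~Haugseng, \emph{Enriched $\infty$-categories via non-symmetric
$\infty$-operads}, Adv. Math. \textbf{279} (2015), 575--716.

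\bibitem[GHe26]{GHe26}
D.~Gepner and H.~Heine, \emph{Colimits in oriented category theory},
arXiv:2608.02592.

\bibitem[Gin18]{Gin18}
H.~Gindi, \emph{Rigidification and the coherent nerve for enriched
quasicategories}, arXiv:1810.10075.

\bibitem[Gir64]{Gir64}
J.~Giraud, \emph{M\'ethode de la descente}, M\'em. Soc. Math. France \textbf{2}
(1964).

\bibitem[Lou24]{Lou24}
F.~Loubaton, \emph{Categorical theory of $(\infty,\omega)$-categories}, preprint,
2024.

\bibitem[Lur09]{HTT}
J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud., vol.~170, Princeton
University Press, 2009.

\bibitem[Lur17]{HA}
J.~Lurie, \emph{Higher algebra}, version of September 2017.

\bibitem[Rez01]{Rez01}
C.~Rezk, \emph{A model for the homotopy theory of homotopy theory}, Trans. Amer.
Math. Soc. \textbf{353} (2001), 973--1007.

\bibitem[Rez10]{Rez10}
C.~Rezk, \emph{A cartesian presentation of weak $n$-categories}, Geom. Topol.
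\textbf{14} (2010), 521--571; correction, ibid., 2301--2304; arXiv:0901.3602.

\bibitem[SY25]{SY25}
I.~Stubbe and J.~Yu, \emph{When is $\mathrm{Cat}(\mathcal Q)$ cartesian closed?},
arXiv:2501.03942.

\bibitem[Tuo25]{Tuo25}
M.~Tuominen, \emph{Completions and DK-equivalences of $\Theta_n$-spaces},
arXiv:2503.01687.

\end{thebibliography}

\end{document}
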